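\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\TAF}{\mathrm{TAF}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hc}{\check H}

\title[Topological automorphic forms of discriminant 15]
{The Hasse invariant and topological automorphic forms of discriminant 15}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

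\begin{abstract}
We give a short proof of Lawson's calculation of the homotopy groups of
topological automorphic forms on the Shimura curve of discriminant $15$
and on its Atkin--Lehner quotient. The geometry comes from one
congruence modulo $4$ for the Hasse invariant. The differentials come
from Real bordism, because any discrepancy would be a derivation of an
unramified algebra. The published answers need some corrections, which
we state and prove.
\end{abstract}

\maketitle

\section{Introduction}

A complex orientable cohomology theory determines a formal group. A
theorem of Lurie reverses this in families: a stack carrying a versal
one-dimensional $p$-divisible group acquires a sheaf of $E_\infty$ ring
spectra \cite{BL}. To understand the global sections one has to find
the cohomology of the stack, and then the differentials and extensions
in a descent spectral sequence. Hill and Lawson studied the Shimura
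curves of discriminants $6$, $10$ and $14$ in this way \cite{HL}. Lawson
\cite{Law} then treated discriminant $15$ at the prime $2$, and found an
answer very close to that of Mahowald and Rezk for $\mathrm{TMF}_0(3)$
\cite{MR}.

The geometric half of Lawson's argument uses a fundamental domain, a
presentation of the Fuchsian group, intersections of CM divisors, the
Eichler--Selberg trace formula, and a cover of degree eight built from
level structures. The topological half constructs a connective
$E_\infty$ ring and finds the differentials generator by generator. We
replace all of this by three observations.

First, the square of the Hasse invariant is well defined modulo $4$,
where it has to be the form of weight two. Taking a square root of that
form is therefore an \'etale operation, and this gives a double cover
over $\Z_2$ with all of its symmetries. Second, after smashing with Real
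bordism the unknown differentials become $MU_*$-linear derivations, and
differentiating the $2$-series shows that there are none. Third, the new
classes on the Atkin--Lehner quotient are the multiples of a single
element $2-\tr(1)$, which comes from the sphere.

The closest work since \cite{Law} concerns modular curves. Hill and
Meier \cite{HM} recast the Mahowald--Rezk calculation with an
$RO(C_2)$-grading, as we will. Hahn and Shi \cite{HS} constructed Real
orientations of Lubin--Tate spectra, and Meier \cite[Section~6]{Mei}
carried their differentials over to $\mathrm{TMF}_1(n)$. From Meier we
take the notion of a regular spectral sequence and the idea of pulling
differentials back along an injection. We need neither the theorem of
Hahn--Shi nor the calculation of Mahowald--Rezk, since the derivation
argument takes their place. The coordinates on the curve, the two-set
open cover, and the plan of taking Atkin--Lehner fixed points first are
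Lawson's. No result of \cite{Law} is assumed.

We now fix the objects. Let $\Lambda$ be a maximal order in the rational
quaternion algebra $D$ of discriminant $15$. Let $\cX^D$ be the stack
over $\Z[1/15]$ of abelian surfaces with $\Lambda$-action, and $X^D$ its
coarse moduli scheme. Over $\Z_2$ we abbreviate these to $\cX$ and $X$.
An idempotent of $\Lambda\otimes\Z_2\cong M_2(\Z_2)$ cuts out a
$2$-divisible group $G$ of height two on $\cX$, and a line bundle
$\omega$ of invariant differentials. We use the following background,
which \cite{Law} also takes as given.
\begin{enumerate}
\item[(a)] The Deligne--Mumford stack $\cX^D$ and the scheme $X^D$ are
smooth proper curves over $\Z[1/15]$, and
$\Omega^1_{\cX/\Z_2}\cong\omega^2$; see \cite{Mor} and
\cite[Section~2]{HL}.
\item[(b)] The curve $X^D_\Q$ is the genus one curve
$y^2=-(3s^2+1)(s^2+27)$. Its only elliptic points are the two points
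with $s=\infty$, of order three. The Atkin--Lehner involution $w_{15}$
is $(s,y)\mapsto(s,-y)$. See \cite[Section~5.2]{Elk} and
\cite[Theorem~3.4]{GR}.
\item[(c)] The group $G$ is versal, and the $2$-completion of $\cX$ has
an \'etale sheaf $\cO^{der}$ of weakly even periodic $E_\infty$ rings
whose formal group is that of $G$. In particular
$\pi_{2t}\cO^{der}=\omega^t$ \cite[Section~2.6]{HL}.
\end{enumerate}
The spectrum of global sections is $\TAF^D$. The involution $w=w_{15}$
conjugates the $\Lambda$-action by an element $\mu\in\Lambda$ with
$\mu^2=-15$. As $\sqrt{-15}\in\Z_2$, the map $\mu/\sqrt{-15}$ lifts $w$
to an involution of $G$, and hence of $\cO^{der}$. We write
$(\TAF^D)^{w_{15}}$ for the homotopy fixed points.

Sections~\ref{sec:integral}--\ref{sec:forms} give the equation of $X^D$
over $\Z[1/15]$, the ring of automorphic forms, and the cohomology of
$\cX$. Section~\ref{sec:spectra} finds the differentials. The main
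results are Theorem~\ref{thm:taf} and Theorem~\ref{thm:al}, which give
the homotopy groups of $\TAF^D$ and $(\TAF^D)^{w_{15}}$ in every degree.
Corollary~\ref{cor:generators} restates the first with Lawson's
generators.

Our statements differ from the printed ones in a few places. Most
visibly, the last theorem of \cite{Law} has $\Sigma^2KO$ where the
correct answer has $KO$. The other changes to the homotopy groups are in
degrees at most $6$. Remarks~\ref{rmk:taf} and~\ref{rmk:al} list them.

\section{Integral uniformization}\label{sec:integral}

Put $U=u^2+u+1$ and $V=v^2+v+1$.

\begin{prop}\label{prop:equation}
Over $\Z[1/15]$, the scheme $X^D$ is the curve $UV=\frac59$ in
$\PP^1\times\PP^1$. The elliptic points in characteristic zero lie at
$u=\infty$, and $w(u,v)=(u,-1-v)$.
\end{prop}

\begin{proof}
The substitution $s=6u+3$, $y=36U(2v+1)$ identifies the generic fiber
with the curve in (b); both sides of that equation become
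$144U(20-27U)$. At a finite singular point of any fiber we would have
$2u+1=2v+1=0$, so that $\frac9{16}=\frac59$, or $81=80$. Along
$u=\infty$ the equation reads $V=0$, which has discriminant $-3$, and
symmetrically along $v=\infty$. Thus the curve is smooth over
$\Z[1/15]$. A curve of positive genus has at most one smooth proper
model over a Dedekind domain, namely its minimal regular model
\cite[Section~10.1]{Liu}.
\end{proof}

(The names of $w_3$ and $w_{15}$ are exchanged in the corresponding
statement of \cite{Law}, though not in the later calculations there.)

\section{The double cover}\label{sec:cover}

Let $\pr\colon\cX\to X$ be the projection, and let $\infty$ denote the
divisor $u=\infty$ on $X$. Let $P\subset\cX$ be the closure of the
reduced elliptic locus of the generic fiber, so that $\pr^*\infty=3P$.
Comparing orders of poles gives
\begin{equation}\label{eq:poles}
\pr_*\cO(tP)=\cO_X(\lfloor t/3\rfloor\infty).
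\end{equation}
A nonzero regular $1$-form on $X_{\Q_2}$ pulls back to a section of
$\omega^2$ with divisor $2P$ on the generic fiber. The special fiber is
integral, so after scaling by a power of $2$ we have a section $a_2$ of
$\omega^2$ with divisor exactly $2P$ on $\cX$.

Let $h$ be the Hasse invariant of $G$. It is a section of $\omega/2$,
and is nonzero by versality.

\begin{prop}\label{prop:cover}
After possibly changing the sign of $a_2$, there is an \'etale double
cover $\cY\to\cX$ with a section $a_1$ of $\omega$ such that
$a_1^2=a_2$ and $a_1\equiv h$ mod $2$. It has the following properties.
\begin{enumerate}
\item The automorphism $-1$ of the universal abelian surface induces the
deck transformation $\gamma$.
\item The stack $\cY$ has coarse moduli scheme $X$, and its automorphism
groups have odd order.
\item The involution $w$ lifts to an involution of $\cY$ that fixes
$a_1$ and commutes with $\gamma$.
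\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal A$ be a geometric point of $\cX$. Its rational $5$-adic
Tate module has rank one over the division algebra $D\otimes\Q_5$, so
$\mathrm{End}_\Lambda(\mathcal A)\otimes\Z_5$ has no zero divisors. The
polynomial $x^4-1$ splits over $\Z_5$. Hence an automorphism $g$ with
$g^4=1$ generates a ring of rank one, and $g=\pm1$. It follows that
$\mathrm{Aut}(\mathcal A)/\{\pm1\}$ has odd order, and so $\pr_*$ is
exact on quasicoherent sheaves on which $-1$ acts trivially. With
\eqref{eq:poles} this gives
\[
H^0(\cX;\omega^2/4)=H^0(X;\cO/4)\cdot a_2=\Z/4\cdot a_2 .
\]

Two local lifts of $h$ have the same square modulo $4$. By this
classical observation $h^2$ is a global section of $\omega^2/4$. It is
nonzero modulo $2$, so for one choice of sign
\begin{equation}\label{eq:hasse}
a_2\equiv h^2 \pmod 4 .
\end{equation}

Let $\cY$ be the normalization of $\cX$ in the cover defined by
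$a_1^2=a_2$. It is \'etale over the generic fiber because $a_2$ has even
divisor. By \eqref{eq:hasse} the divisor of $h$ is the special fiber of
$P$, so near a point of characteristic two we can lift $h$ to a section
$p$ with divisor $P$. Then $a_2/p^2$ is a unit, and it has the form
$1+4e$ by \eqref{eq:hasse}. Setting $a_1=(1+2z)p$ presents $\cY$ by the
\'etale equation $z^2+z=e$, and shows that $a_1$ lifts $h$.

The automorphism $-1$ negates $\omega$, so it exchanges the two square
roots. This proves (1), and (2) follows. Finally, $w$ preserves $h$ and
sends $a_2$ to $\pm a_2$, so it fixes $a_2$ by \eqref{eq:hasse}. The
construction of $(\cY,a_1)$ from $a_2$ is functorial, which proves (3).
\end{proof}

\section{Automorphic forms and cohomology}\label{sec:forms}

Define forms on $\cY$ by
\[
a_3=ua_1^3,\qquad a_6=Uva_1^6,\qquad Q=Ua_1^6=a_1^6+a_1^3a_3+a_3^2 .
\]
Then $w$ fixes $a_1$ and $a_3$, and $w(a_6)=-a_6-Q$. Let
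\[
R=\Z_2[a_1,a_3,a_6]/(f),\qquad f=a_6^2+Qa_6+Q^2-\tfrac59a_1^6Q ,
\]
graded by weight. A subscript on a graded module will denote its part of
that weight. We also need
\[
H=\Z_2\{a_1^{-i}a_3^{-j}a_6^\epsilon : i,j\ge1,\ \epsilon=0,1\},\qquad
\bar R=R/(2,a_1),\qquad S=a_3^{-1}\bar R=\F_4[a_3^{\pm1}].
\]
In $S$, the element $a_6/a_3^2$ generates $\F_4$. The \emph{charts} of
$\cY$ are the loci where $a$ is invertible, for $a=a_1$, $a_3$ or
$a_1a_3$. They are the preimages of the standard affine cover of the
$u$-line.

\begin{prop}\label{prop:forms}
The ring of forms on a chart is $a^{-1}R$, and charts have no higher
cohomology. Consequently $H^0(\cY;\omega^*)=R$ and
$H^1(\cY;\omega^*)=H$.
\end{prop}

\begin{proof}
Over the $u$-line, $X$ has the equation $Uv^2+Uv+(U-\frac59)=0$. The
outer coefficients are sections of $\cO(2)$ with no common zero. Where
the first is invertible, $u_*\cO_X$ has basis $1,v$. Where the last is
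invertible it has basis $1,v^{-1}$, and $Uv=-U-(U-\frac59)v^{-1}$. Thus
$u_*\cO_X=\cO\oplus\cO(-2)\cdot Uv$. As $a_1$ has divisor $P$, equation
\eqref{eq:poles} shows that the direct image of $\omega^t$ from $\cY$ to
the $u$-line is
\[
a_1^t\bigl(\cO(m)\oplus\cO(m-2)\cdot Uv\bigr),\qquad m=\lfloor t/3\rfloor .
\]
So the forms on a chart are free on $1,a_6$ over $a^{-1}\Z_2[a_1,a_3]$.
The equation of $X$, multiplied by $Ua_1^{12}$, is $f=0$. Higher
cohomology vanishes by Proposition~\ref{prop:cover}(2). Finally, $R$ and
$H$ are the kernel and cokernel of the \v Cech complex
$a_1^{-1}R\oplus a_3^{-1}R\to(a_1a_3)^{-1}R$.
\end{proof}

The group $C_2=\langle\gamma\rangle$ acts on this complex by the scalar
$(-1)^t$ in weight $t$. The cohomology of $\cX$ is therefore computed by
its tensor product with the cochains of $C_2$ with trivial or sign
coefficients. Since $R$ and $H$ are free, the K\"unneth formula gives
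the following.

\begin{thm}
Let $\zeta$ be the generator of $H^1(C_2;\Z^{sgn})$. The ring
$H^*(\cX;\omega^*)$ is the subring of $(R\oplus H)[\zeta]/(2\zeta)$
spanned by the elements $x\zeta^s$ in which the weight of $x$ has the
same parity as $s$. \qed
\end{thm}

\section{Spectra}\label{sec:spectra}

Let $E$ be the value of $\cO^{der}$ on the completion of $\cY$, and let
$A$ be its value on a completed chart. These have actions of
$C_2\times\langle w\rangle$, and $\TAF^D=E^{hC_2}$. By
Proposition~\ref{prop:forms}, $A$ has homotopy only in even degrees, and
$A_*=\bigoplus_t\pi_{2t}A$ is the $2$-completion of $a^{-1}R$ in each
weight $t$. Completion does not change the \v Cech cohomology, since the
monomial bases split the complex.

Write $v_1$ and $v_2$ for the coefficients of $x^2$ and $x^4$ in the
$2$-series of a complex orientation $x$. They are independent of $x$
modulo $2$ and $(2,v_1)$ respectively. In $A_*$ we have $v_1\equiv a_1$
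mod $2$, and $v_2$ is a unit modulo $(2,a_1)$ because $G$ has height
two. By Proposition~\ref{prop:cover}(1), $\gamma$ acts on $\omega$ and
on the formal group as $-1$ does. Thus
\begin{equation}\label{eq:sign}
\gamma=(-1)^t\text{ on }\pi_{2t},\qquad \gamma(x)=-\iota^*x ,
\end{equation}
where $\iota$ is complex conjugation on $\mathbb{CP}^\infty$. The same
formulas hold for $MU$ with its conjugation action.

We use the multiplicative $RO(C_2)$-graded homotopy fixed point spectral
sequence \cite[Section~2.3]{HM}. Let $\sigma$ be the sign representation
and $\rho=1+\sigma$. Suppose that $B$ is a ring spectrum with
$C_2$-action, that its homotopy is even and torsion-free, and that
$\gamma=(-1)^t$ on $B_t=\pi_{2t}B$. Then
\begin{equation}\label{eq:E2}
E_2=B_*[\alpha,\beta^{\pm1}]/(2\alpha).
\end{equation}
Here $B_t$ lies in degree $t\rho$, the class $\beta=u_{2\sigma}$ has
degree $4-2\rho$, and $\alpha=a_\sigma$ has degree $1-\rho$ and
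filtration one. For degree reasons $d_r=0$ unless $r\equiv3$ mod $4$.
Our only input about differentials is the classical calculation for Real
bordism (\cite{HK}, \cite[Appendix~A]{GM}). For $B=MU$, the elements of
$MU_*$ are permanent cycles, $v_1\alpha$ detects $\eta$, and
\begin{equation}\label{eq:MU}
d_3\beta=v_1\alpha^3,\qquad d_7\beta^2=v_2\alpha^7 .
\end{equation}

\begin{defn}
We call such a $B$ \emph{regular} if $d_3$ and $d_7$ vanish on $B_*$,
$d_3\beta=c\alpha^3$ with $c$ a nonzerodivisor on $B_*/2$, and
$d_7\beta^2=c'\alpha^7$ with $c'$ a unit modulo the ideal $I=(2,c)$. We
allow $I=B_*$.
\end{defn}

\begin{prop}\label{prop:regular}
On each chart $A$ is regular with $c=a_1$, and $a_1\alpha$ detects
$\eta$.
\end{prop}

\begin{proof}
Begin with the chart $a=a_3$, and let $B=A\wedge MU$ with the diagonal
action. Then $B_*=A_*[g_1,g_2,\dots]$, where $g(x)=x+\sum g_ix^{i+1}$
expresses the orientation from $MU$ in terms of one from $A$. Both
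orientations satisfy \eqref{eq:sign}, so $\gamma g_i=(-1)^ig_i$ and
\eqref{eq:E2} applies. Put $I=(2,a_1)=(2,v_1)$.

We claim that a derivation $\delta$ from $B_*$ to a $B_*/I$-module is
zero if it vanishes on $MU_*$. Such a derivation factors through
$B_*/I=S[g_1,g_2,\dots]$, and it vanishes on $S=\F_4[v_2^{\pm1}]$. Apply
$\delta$ to the coefficients of the identity
$g([2]_A(x))=[2]_{MU}(g(x))$. The derivative of a $2$-series is zero
modulo $2$, so we obtain
\[
(\delta g)([2]_A(x))=0 .
\]
Modulo $I$ we have $[2]_A(x)=v_2x^4+\cdots$ with $v_2$ invertible. Hence
$\delta g=0$, which proves the claim.

The claim says that $\Omega=\Omega_{B_*/MU_*}$ satisfies
$\Omega=I\Omega$. So the image of any map $\Omega\to B_*/2$ is divisible
by every power of $a_1$. As $B_*/2$ is free over $\F_2[a_1]$, the
$MU_*$-linear derivations $B_*\to B_*/2$ vanish as well.

Now compare with $MU\to B$. On $B_*$, the differential $d_3$ is
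$\alpha^3\beta^{-1}$ times an $MU_*$-linear derivation into $B_*/2$, and
so it is zero. By \eqref{eq:MU}, the $E_7$-page in filtration $s\geq3$
then consists of the groups $(B_*/I)\beta^{2j}\alpha^s$. Therefore $d_7$
on $B_*$ is $\alpha^7\beta^{-2}$ times an $MU_*$-linear derivation into
$B_*/I$, and it is zero too. Thus $B$ is regular.

The map $A\to B$ is injective on $E_3$, so the formulas for $d_3$ and
$\eta$ hold for $A$. It is then injective on $E_7$ in filtrations at
least three, because $A_*/I\subset B_*/I$. So the formulas for $d_7$
hold for $A$ also.

The formulas for $d_3$ and $\eta$ pass to the chart $a_1a_3$ by the
Leibniz rule, and from there to the chart $a_1$ by injectivity on $E_3$.
On these two charts $I$ is the unit ideal, and $d_7$ has no targets.
\end{proof}

For a torsion-free graded $B_*$-module $N$ and $n=16k+r$ with
$0\le r<16$, let $M_n(N)$ be $\beta^{4k}$ times the following module. It
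is zero for the values of $r$ not listed.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
r& &r& \\ \hline
0&N&8&(IN)\beta^2\\
1,2&(N/2)\alpha^r&9,10&(IN/2N)\beta^2\alpha^{r-8}\\
3,5,6&(N/IN)\alpha^r&12&2N\beta^3\\
4&2N\beta\oplus(N/IN)\alpha^4&&
\end{array}
\]
Let $\Pi_n(N)\subset M_n(N)$ be the part in integer degree. It is
spanned by the $x\beta^j\alpha^s$ in which $x$ has weight $2j+s$.

\begin{prop}\label{prop:local}
If $B$ is regular, there are natural isomorphisms
$\pi^{C_2}_{n+*\rho}B\cong M_n(B_*)$ for the Borel equivariant homotopy
groups. In particular $\pi_nB^{hC_2}\cong\Pi_n(B_*)$.
\end{prop}

\begin{proof}
We have $d_3(x\beta^j\alpha^s)=jcx\beta^{j-1}\alpha^{s+3}$. For $j$ odd
this leaves only $2B_*\beta^j$. For $j$ even it leaves $B_*$ when $s=0$,
$B_*/2$ when $s=1,2$, and $B_*/I$ when $s\ge3$. Next,
$d_7(x\beta^{2j}\alpha^s)=jc'x\beta^{2j-2}\alpha^{s+7}$, which leaves
the listed modules. They vanish above filtration six, so $E_8=E_\infty$.
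The only degrees containing two filtrations have $r=4$, and there the
transfer lifts $2B_*\beta^{4k+1}$ naturally.
\end{proof}

\section{Homotopy groups of $\TAF^D$}

Write $\Hc^0$ and $\Hc^1$ for \v Cech cohomology with respect to the
charts. The Mayer--Vietoris sequence and Proposition~\ref{prop:local}
give
\begin{equation}\label{eq:MV}
0\to\Hc^1\Pi_{n+1}(A_*)\to\pi_n\TAF^D\to\Hc^0\Pi_n(A_*)\to0 ,
\end{equation}
and likewise in degrees $n+*\rho$. The pair $(\Hc^0,\Hc^1)$ is $(R,H)$
for $A_*$, is $(R/2,H/2)$ for $A_*/2$, and is $(S,0)$ for $A_*/I$.
Multiplication by $a_1$ identifies $A_*/2$ with $I/2A_*$. For $I$
itself, the long exact sequence gives $\Hc^0=(2,a_1)R$, and shows that
$\Hc^1$ is an extension of the free module $H$ by $S/\bar R$. This
yields Table~\ref{tab:main}.

\begin{table}[ht]
\centering
$\begin{array}{c|c|c}
r&\Hc^0\Pi_n&\Hc^1\Pi_{n+1}\\ \hline
0&R_t&H_{t+1}/2\\
1&R_{t+1}/2&H_{t+2}/2\\
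2&R_{t+2}/2&0\\
3&S_{t+3}&H_{t+2}\\
4&2R_{t+2}\oplus S_{t+4}&0\\
5,6&S_{t+r}&0\\
7&0&H_{t+4}\oplus(S/\bar R)_{t+4}\\
8&((2,a_1)R)_{t+4}&H_{t+4}/2\\
9&R_{t+4}/2&H_{t+5}/2\\
10&R_{t+5}/2&0\\
11&0&H_{t+6}\\
12&2R_{t+6}&0\\
13,14&0&0\\
15&0&H_{t+8}
\end{array}$
\medskip
\caption{The terms of \eqref{eq:MV} for $n=16k+r$, with $t=8k$}
\label{tab:main}
\end{table}

\begin{thm}\label{thm:taf}
Let $n=16k+r$ and $t=8k$, where $k\in\Z$ and $0\le r<16$. If $r\ne3$,
then $\pi_n\TAF^D$ is the direct sum of the two entries in row $r$ of
Table~\ref{tab:main}. If $r=3$, it is isomorphic to
$\bar R_{t+3}\oplus H_{t+2}$.
\end{thm}

\begin{proof}
For $r=0,8$ the quotient in \eqref{eq:MV} is free. Since $R$ lies in
weights at least $0$ and $H$ in weights at most $2$, rows $1$ and $9$
have two nonzero entries only for $n=1$. There $\eta$ splits the
sequence.

Let $r=3$. The torsion subgroup of $\pi_n\TAF^D$ injects into $S_{t+3}$,
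because $H$ is free. It also restricts to zero in $\pi_nE$, which is a
graded piece of $H$ because $n$ is odd. The kernel of this restriction
is $\alpha\cdot\pi^{C_2}_{n+\sigma}E$. As $n+\sigma=(n-1)+\rho$, the
Mayer--Vietoris sequence gives $\pi^{C_2}_{n+\sigma}E=R_{t+3}/2$, which
is torsion. So the torsion subgroup is the image of $R_{t+3}/2$ in
$S_{t+3}$, namely $\bar R_{t+3}$. The rank is that of $H_{t+2}$.
\end{proof}

To name generators, write $\zeta^sx$ for a class $x\beta^j\alpha^s$ in
integer degree, so that $\eta=\zeta a_1$. Let $L$ be the ring of those
elements of $R_{2*}[\eta]/(2\eta,\eta^3)$ whose reduction mod $2$ is a
polynomial in
\[
a_1^4,\quad a_1a_3,\quad a_1a_3^5,\quad a_3^8,\quad a_1^2a_6,\quad
a_1a_3^3a_6,\quad a_3^6a_6,\quad\eta .
\]
Let $K$ be the free $\F_2[a_3^8]$-module on the eighteen classes
\[
\begin{array}{lllllllll}
\zeta a_3^3&\eta\zeta a_3^3&\zeta^2a_3^6&\zeta^3a_3&\zeta^4a_3^4&
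\zeta^5a_3^7&\zeta^6a_3^2&\eta a_3^4&\eta^2a_3^4\\
\zeta a_3a_6&\eta\zeta a_3a_6&\zeta^2a_3^4a_6&\zeta^3a_3^7a_6&
\zeta^4a_3^2a_6&\zeta^5a_3^5a_6&\zeta^6a_6&\eta a_3^2a_6&\eta^2a_3^2a_6 .
\end{array}
\]

\begin{cor}\label{cor:generators}
We have $\Pi_*(R)=L\oplus K$, and this is $\pi_*\TAF^D$ in degrees at
least $4$.
\end{cor}

\begin{proof}
In these degrees $\Hc^1$ vanishes and $S$ agrees with $\bar R$, which
gives the second statement. The filtration zero part of $\Pi_*(R)$ is a
ring. Modulo $2R$ it is spanned by the monomials
$a_1^ia_3^ja_6^\epsilon$ whose weight is divisible by $4$, and by $8$ if
$i=0$. These are products of the seven listed monomials. Together with
its multiples by $\eta$ and $\eta^2$, this ring is $L$. The remaining
monomials are the classes listed for $K$ times powers of $a_3^8$.
\end{proof}

\begin{rmk}\label{rmk:taf}
Lawson states this result for the fixed points of an auxiliary
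connective ring, whose $E_2$-term is the integer-graded part of
$R[\alpha,\beta^{\pm1}]/(2\alpha)$. That version follows too. Its
spectral sequence injects into that of the chart $a_3$ on $E_3$, and on
$E_7$ in filtrations at least three, so it has the same $d_3$ and $d_7$.
What remains is $\Pi_*(R)$, together with the classes $\zeta^{8k}$ and
$\zeta^{8k+6}a_6$ for $k\ge1$, which lie in degrees at most $-2$. So in
nonnegative degrees the answer is $L\oplus K$.

The list in \cite{Law} has $a_3^8\cdot\zeta^6a_6$ in place of
$\zeta^6a_6$, and so omits one class in degree $6$. The description of
$\pi_*\TAF^D$ there also omits the contributions of $H$ in degrees $0$,
$1$ and $3$, and the nontrivial extensions in degrees $3-48m$ for
$m\ge0$.
\end{rmk}

\section{Homotopy groups of $(\TAF^D)^{w_{15}}$}

A superscript $+$ will denote the span of the monomials that do not
involve $a_6$, completed where appropriate. Thus $R^+=\Z_2[a_1,a_3]$ and
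$A_*=A^+\oplus a_6A^+$. On each of the three charts we have
\[
A^+/(2,Q)=\F_4[a_1^{\pm1}] .
\]
Put $F=A^{h\langle w\rangle}$, and let $\tr\colon A\to F$ be the
transfer. Set
\[
\theta=2-\tr(1),\qquad q=\tr(a_6).
\]
Their images in $A_*$ are $0$ and $-Q$. The class $\theta$ comes from
the stable cohomotopy of $B\langle w\rangle$, so it also makes sense in
$\pi_0(\TAF^D)^{w_{15}}$.

\begin{prop}\label{prop:J}
The homotopy of $F$ is even, and there is an exact sequence
\[
0\to J\to F_*\to A^+\to0
\]
with $J=\theta F_*$. The ideal $J$ is the same on all three charts. It
is torsion-free and $2$-complete in each weight, $\theta$ acts on it as
$2$, and $J/2=\F_4[a_1^{\pm1}]\cdot\theta$.
\end{prop}

\begin{proof}
From $w(a_6)=-a_6-Q$ we find
$H^*(\langle w\rangle;A_*)=A^+[\tau]/(2\tau,Q\tau)$, with $\tau\in H^2$.
This is even, so the spectral sequence collapses and $F$ is complex
orientable. Let $J$ be the ideal of positive filtration. Its associated
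graded is $\tau\F_4[a_1^{\pm1}][\tau]$ on each chart, so the restriction
maps are isomorphisms on $J$.

Quillen's formula $\tr(1)=[2](\tau)/\tau$ in $MU^0(B\Z/2)$
\cite[Section~4]{Qui} shows that $\theta$ is detected by $a_1\tau$.
Hence multiplication by $\theta$ maps filtration $2i$ onto filtration
$2i+2$, bijectively if $i\geq1$. On the other hand, Frobenius
reciprocity gives $\tr(1)J=0$, so that $\theta=2$ on $J$. Thus
$J=\theta F_*$, multiplication by $2$ is injective on $J$, and $2^iJ$ is
the part of filtration $2i+2$.
\end{proof}

\begin{prop}\label{prop:Fregular}
The $C_2$-spectrum $F$ is regular, and its ideal $I$ is the preimage of
$(2,a_1)\subset A^+$.
\end{prop}

\begin{proof}
The class $d_3\beta\in H^3(C_2;\pi_2F)$ is represented by some
$c\in\pi_2F$ with $\gamma c=-c$. By comparison with $A$, we have
$c\equiv a_1$ modulo $(2,J)$. We will use the following fact twice.
\begin{itemize}
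\item[$(*)$] A derivation $F_*\to J/2$ that kills $\theta$, $q$ and $c$
is zero.
\end{itemize}
Indeed, the ideal $(2,\theta,q)$ annihilates $J/2$. So the derivation
factors through $F_*/(2,\theta,q)=\F_4[c^{\pm1}]$, where it vanishes.

Let $\varphi$ be the ring automorphism $(-1)^t\gamma$ of $F_*$. It is
the identity modulo $J$. It fixes $c$, and it fixes $\theta$ and $q$
because the transfer is $C_2$-equivariant. Suppose that $\varphi-1$
takes values in $2^iJ$. Since $J^2=2J$, it is a derivation into
$2^iJ/2^{i+1}J\cong J/2$, so by $(*)$ it takes values in $2^{i+1}J$.
Hence $\varphi=1$, and \eqref{eq:E2} applies to $F$.

On $F_*$ we can now write $d_3=\alpha^3\beta^{-1}\delta$ for a
derivation $\delta$. By comparison with $A$ it takes values in $J/2$. It
kills $\theta$ and $q$ because transfers of cycles are cycles, and it
kills $c$ because $d_3d_3\beta=0$. So $\delta=0$ by $(*)$.

The element $c$ acts bijectively on $J$ and injectively on $A^+/2$.
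Hence it is a nonzerodivisor on $F_*/2$, and $F_*/I=A^+/(2,a_1)$. This
ring is $\F_2[a_3^{\pm1}]$ or zero, and it embeds in $A_*/I$. The
conditions on $d_7$ therefore follow from those for $A$.
\end{proof}

Proposition~\ref{prop:local} now gives
$\pi_nF^{hC_2}=\Pi_n(F_*)$, and there is an exact sequence
\[
0\to\Pi_n(J)\to\Pi_n(F_*)\to\Pi_n(A^+)\to0 .
\]
We have $IJ=J$, and $\eta$ acts as $c\alpha$. Thus $\Pi_n(J)$ is
$\Z_2^2$ for $n\equiv0$ mod $4$, is $\F_4$ for $n\equiv1,2$ mod $8$, and
vanishes otherwise. In other words, as graded groups with an action of
$\eta$,
\[
\Pi_*(J)\cong\pi_*KO\otimes W(\F_4).
\]
Since $J$ is the same on all charts, it has $\Hc^0=J$ and $\Hc^1=0$. We
obtain exact sequences
\begin{gather}
0\to\Hc^1\Pi_{n+1}(A^+)\to\pi_n(\TAF^D)^{w_{15}}\to\Hc^0\Pi_n(F_*)\to0,
\label{eq:MVw}\\
0\to\Pi_n(J)\to\Hc^0\Pi_n(F_*)\to\Hc^0\Pi_n(A^+)\to0.\label{eq:H0w}
\end{gather}
For $n\geq4$ all the $\Hc^1$ terms here and in \eqref{eq:MV} vanish, and
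\eqref{eq:H0w} already displays the kernel and image of the map to
$\pi_n\TAF^D$. To cover the lower degrees as well, call $n$
\emph{exceptional} if $n\le1$ and $n\equiv0,1$ mod $8$.

\begin{thm}\label{thm:al}
Let $T_n$ be the group described in Theorem~\ref{thm:taf}, with $R$,
$\bar R$, $S$, $H$ replaced by $R^+$, $\bar R^+$, $S^+$, $H^+$.
\begin{enumerate}
\item For all $n$, we have
$\pi_n(\TAF^D)^{w_{15}}\cong T_n\oplus(\pi_nKO\otimes W(\F_4))$.
\item The kernel of $\pi_n(\TAF^D)^{w_{15}}\to\pi_n\TAF^D$ is
$\pi_nKO\otimes W(\F_4)$ unless $n$ is exceptional. For exceptional $n$
it is a subgroup, of index $2$ if $n\ge0$ and of index $4$ if $n<0$.
\item The image is the group of $w$-invariant classes. For $n\ge4$ these
are exactly the classes that do not involve $a_6$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The sequence \eqref{eq:H0w} splits, because each summand of its
middle term is either killed by $2$ or has free image in the right-hand
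term. The sequence \eqref{eq:MVw} has free quotient for $r=0,8$. For
$r=1,9$ its left-hand term vanishes unless $n<0$. In that case the
quotient is $\Pi_n(J)=\eta\Pi_{n-1}(J)$, which lifts to elements killed
by $2$. For $r=3$ the argument of Theorem~\ref{thm:taf} applies to
$E^{h\langle w\rangle}$: its odd homotopy is $H^+$, and the image of
$\Hc^0(F_*/2)$ in $S^+$ is $\bar R^+$.

(2) Map \eqref{eq:MVw} to \eqref{eq:MV}. By the snake lemma, the kernel
is that of the connecting map
\[
\partial\colon\Pi_n(J)\to\Hc^1\Pi_{n+1}(a_6A^+).
\]
By Table~\ref{tab:main}, the source or target vanishes unless $n$ is
exceptional. Assume that it is. The target is then killed by $2$, so
$\ker\partial$ contains $2\Pi_n(J)$. For $n=0,1$ it also contains the
global class $\eta^n\theta$. We show that these elements generate it.

For a spectrum $Z$ with an action of $w$, a class in the kernel of
$\pi_nZ^{h\langle w\rangle}\to\pi_nZ$ has a natural leading term $\psi$
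in $H^1(\langle w\rangle;\pi_{n+1}Z)$. For the sphere we have
$\psi(\theta)=\eta$, since the transfer restricts to $\eta$ on the
bottom cell $\mathbb{RP}^1$ \cite{KP}. Take $Z=A^{hC_2}$ on the chart
$a_1$. The target of $\psi$ is then a graded piece of
$H^1(\langle w\rangle;A_*/2)=A^+/(2,Q)$, and $\psi(y\theta)=y\eta$. So
$\psi$ is injective on $\Pi_n(J)/2$. But on $\ker\partial$ the values of
$\psi$ come from $\pi_{n+1}\TAF^D$, and hence from
$\Hc^0\Pi_{n+1}(A_*)$. This group is zero for $n<0$, and is generated by
$\eta^{n+1}$ for $n=0,1$.

(3) The image consists of invariant classes. Conversely, we have
\[
(1-w)(x+ya_6)=Qy+2ya_6 ,
\]
so a class $x+ya_6$ in either end of \eqref{eq:MV} is invariant exactly
when $2y=Qy=0$. In $\Hc^0$ this forces $y=0$, because $Q$ acts
injectively on $A^+/2$ and $A^+/(2,a_1)$. This settles $n\ge4$. In
general, it shows that an invariant class agrees, modulo the image, with
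a class $ya_6\in\Hc^1\Pi_{n+1}(a_6A^+)$ killed by $2$ and $Q$. The image
of $\partial$ consists of such classes, and we must see that there are
no others.

Torsion occurs in this group only if $r=7$ or $n$ is exceptional. For
$r=7$, the torsion classes killed by $Q$ are $a_6a_3^{-1}$ and
$a_6a_3^{-2}$, and neither has the required weight $4$ mod $8$. For
exceptional $n$, the sequence
\[
0\to A^+/2\xrightarrow{\ Q\ }A^+/2\to\F_4[a_1^{\pm1}]\to0
\]
identifies the classes in question with a graded piece of the cokernel
of $\F_2[a_1,a_3]\to\F_4[a_1^{\pm1}]$. The weight is $n+1$ for $n=0,1$,
and is negative otherwise. So there are $2$ or $4$ such classes
respectively, and by (2) this is the order of the image of $\partial$.
\end{proof}

\begin{rmk}\label{rmk:al}
The kernel is given in \cite{Law} as $\pi_*(\Sigma^2KO)\otimes W(\F_4)$
in all degrees. The suspension cannot be there: $\pi_0\Sigma^2KO=0$,
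whereas $\theta$ is an element of infinite order in the kernel in degree
zero. The shift comes from treating the lift of $\tau$ to $\pi_{-2}F$ as
invariant. It is invariant in the associated graded, which is killed by
$2$, but Proposition~\ref{prop:Fregular} shows that $\gamma$ negates it.
The further change to the kernel and image in exceptional degrees is the
effect of $\partial$.
\end{rmk}

\end{document}
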